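\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Seq}{\mathsf{S}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\AMSE}{\mathrm{AMSE}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\eps}{\varepsilon}

\title{Compressed Sensing over $\ell_p$-balls:\\
The Minimax Formula by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
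\maketitle

\begin{abstract}
A vector $x_0$ in an $\ell_p$ ball, $0<p\le1$, is reconstructed by the LASSO
from Gaussian measurements $y=Ax_0+z$. Donoho, Johnstone, Maleki and Montanari
expressed the asymptotic minimax error through the minimax risk of scalar soft
thresholding, and identified the least-favorable signal and the optimal penalty.
Their argument rests on the theory of approximate message passing.

We give an elementary proof that covers the noiseless and noisy cases together.
A change of variables in the optimality conditions bounds the law of the LASSO
by the law of soft thresholding, times a Poisson probability and a power of the
dimension. The state evolution equations can be read off this bound. No iterative
algorithm, Gaussian comparison inequality or stability estimate is needed. We also
prove the saddlepoint inequality at a fixed penalty, which was originally stated
without proof, and remove the uniform integrability hypothesis in the undersampled
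regime.
\end{abstract}

\section{Introduction}

An unknown vector $x_0\in\reals^N$ is observed through $n$ linear measurements
$y=Ax_0+z$ and is reconstructed by the LASSO,
\begin{equation}\label{eq:lasso}
\hx_\lambda=\arg\min_x\Big\{\frac12\|y-Ax\|_2^2+\lambda\|x\|_1\Big\}.
\end{equation}
The penalty $\lambda$ is positive throughout; for $\lambda=0$ and $n<N$,
\eqref{eq:lasso} does not single out an estimator. The main result of
\cite{DJMM11}, stated there as Theorem 4.1 without noise and Theorem 5.1 with
noise, gives the exact worst-case error of the best-tuned LASSO over an $\ell_p$
ball. Our purpose is to prove it from first principles.

\subsection{Setting; Preview of the Main Result}

Fix $0<p\le1$. Unmarked norms are Euclidean norms or operator norms.

\begin{definition}\label{def:suite}
The {\bf problem suite} $\cS_p(\delta,\xi,\sigma)$ consists of the sequences
$\Seq$ of triples $(x_0,z,A)$, indexed by $N$, with $x_0,z$ deterministic and
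\begin{itemize}
\item[(i)] $n/N\to\delta$ and $\|z\|^2/n\to\sigma^2$;
\item[(ii)] $A\in\reals^{n\times N}$ has iid $\normal(0,1/n)$ entries;
\item[(iii)] $\|x_0\|_p^p\le N\xi^p$;
\item[(iv)] $\sup_N N^{-1}\sum_i x_{0,i}^2\,\ind(|x_{0,i}|\ge L)\to0$ as $L\to\infty$.
\end{itemize}
We put $\AMSE(\lambda;\Seq)=\limsup_N N^{-1}\E\|\hx_\lambda-x_0\|^2$.
\end{definition}

Let $M_p(\xi)$ be the minimax risk of soft thresholding in unit Gaussian noise
under the constraint $\E|X|^p\le\xi^p$. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:preview}
\sup_{\Seq\in\cS_p(\delta,\xi,\sigma)}\inf_\lambda\AMSE(\lambda;\Seq)
=\delta(s^2-\sigma^2),\qquad\text{where}\quad
\delta\Big(1-\frac{\sigma^2}{s^2}\Big)=M_p\Big(\frac\xi s\Big),
\end{equation}
and it exhibits a saddlepoint of this game.

\subsection{The Idea of the Proof}

The LASSO and its subgradient are encoded by the zero of a piecewise affine map
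of $\reals^N$. On the piece where the support is $S$, the Jacobian is the Gram
determinant $\det(A_S^TA_S)$, whose mean is essentially a ratio of factorials.
The density of the map at zero is explicit too. After a square is completed, their
product is at most
\[
N^{O(1)}\times\big(\text{density for soft thresholding at noise level }\rho\big)
\times\prob\big\{\mathrm{Poisson}(n\beta/\rho)=n-|S|\big\},
\]
where $n\rho^2=\|z\|^2+\|x-x_0\|^2$ and $n\beta^2=\|y-Ax\|^2$. Thus what is
exponentially unlikely for soft thresholding is exponentially unlikely for the
LASSO. This gives the fixed point equation for the error. The Poisson factor
forces $\beta/\rho\approx1-|S|/n$, which is the calibration between penalty and
threshold. Everything else is calculus on the soft thresholding risk.

\subsection{What Is Assumed}

We use no result of \cite{DJMM11}. Beyond basic analysis and probability, we quote
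two facts.
\begin{itemize}
\item If $A$ has a density, then almost surely \eqref{eq:lasso} has a unique
minimizer for all $y$ and all $\lambda>0$ \cite[Lemmas 3 and 4]{Tib13}.
\item If $G$ is a $1$-Lipschitz function of a standard Gaussian vector, then
$\prob\{|G-\E G|\ge t\}\le2e^{-t^2/2}$ \cite{Led01}. In particular its variance
is bounded by an absolute constant.
\end{itemize}
Earlier work is discussed in Section \ref{sec:discussion}.

\section{Minimax Risk of Scalar Soft Thresholding}\label{sec:scalar}

Let $\eta(y;\tau)=\mathrm{sign}(y)(|y|-\tau)_+$, let $Z\sim\normal(0,1)$ have
density $\phi$, and put $Y=x+Z$. Define
\begin{gather*}
R(x,\tau)=\E[\eta(Y;\tau)-x]^2,\qquad D(x,\tau)=\prob\{|Y|>\tau\},\qquad q=1-D,\\
c(x,\tau)=\E\{Y\mid |Y|\le\tau\},\qquad f(x,\tau)=\phi(\tau-x)+\phi(\tau+x).
\end{gather*}
Direct integration gives $R=(1+\tau^2)D-\tau f+xcq$ and, with subscripts for
derivatives,
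\begin{equation}\label{eq:identities}
\begin{aligned}
D_x&=\phi(\tau-x)-\phi(\tau+x)=(x-c)q,\qquad& D_\tau&=-f,\\
R_x&=2xq,& R_\tau&=2(\tau D-f)=\frac2\tau(R-D-xcq).
\end{aligned}
\end{equation}
Both $R$ and $D$ are even in $x$. For $\tau>0$, $R$ increases strictly in $|x|$ to
the limit $1+\tau^2$. It is continuous on $\reals\times[0,\infty]$, with
$R(x,0)=1$ and $R(x,\infty)=x^2$.

A probability measure $\nu$ in place of $x$ denotes the average over $X\sim\nu$,
and $\nu/\rho$ is the law of $X/\rho$. Finally,
\begin{gather*}
\cF_p(\xi)=\{\nu:\E_\nu|X|^p\le\xi^p\},\qquad
M_p(\xi)=\inf_{\tau\ge0}\sup_{\nu\in\cF_p(\xi)}R(\nu,\tau),\\
\nu_{\eps,\mu}=(1-\eps)\delta_0+\tfrac\eps2(\delta_\mu+\delta_{-\mu}).
\end{gather*}

\subsection{The Scalar Saddlepoint}

Put $\bar R=R(x,\tau)-R(0,\tau)$ and $P=xR_x/\bar R=2x^2q/\bar R$. Let
$h(u)=2u/(1+u^2)$, so that $h(u)<1$ unless $u=1$.

\begin{lemma}\label{lem:shape}
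Fix $\tau>0$ and regard $c,q,P,R$ as functions of $x>0$.
\begin{itemize}
\item[(a)] $0<c<\min(x,\tau)$, $c$ is increasing, and $c/x$ is decreasing.
\item[(b)] $P$ decreases strictly from $2$ to $0$.
\item[(c)] Suppose $P(\mu)\le p$, and put $\gamma=2\mu^2q(\mu)/p$ and
$a=R(\mu)-\gamma$. Then
\begin{equation}\label{eq:envelope}
R(u\mu)\le a+\gamma\,[u\,h(u)]^p\le a+\gamma u^p\qquad(u\ge0).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) The derivative $c_x$ is the conditional variance of $Y$, and $c(0)=0$. Also
$c<x$ because $D_x>0$. The ratio
\[
\frac c{x-c}=\frac{cq}{D_x}
=\int_0^\tau\frac{y\,\phi(y)\sinh(xy)}{\phi(\tau)\sinh(x\tau)}\,\de y
\]
decreases in $x$, since the integrand does.

(b) Clearly $P(0+)=2$ and $P(\infty)=0$, and $P<2$ because $q$ decreases. Let
$m=x(x-c)$. For $y\le x$, part (a) gives $-(\log q)'(y)=y-c(y)\le my/x^2$, hence
$q(y)\le q(x)e^{m(1-y^2/x^2)/2}$. Inserting this in
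$\bar R=\int_0^x2yq(y)\,\de y$ yields
\begin{equation}\label{eq:Pm}
P\ge\frac m{e^{m/2}-1}\ge2-\frac m2.
\end{equation}
Therefore $x(\log P)_x=2-m-P\le P-2<0$.

(c) As a function of $x^{-2}$, $1/\bar R$ has slope $x^2P/(2\bar R)$. Applying
$x\,\partial_x\log$ to this slope gives $4-m-2P$, which is $\le0$ by
\eqref{eq:Pm}. So $1/\bar R$ is convex in $x^{-2}$ and lies above its tangent at
$\mu$. With $\zeta=(1-u^{-2})/2<1/2$, this says
$\bar R(u\mu)\le\bar R(\mu)/(1-P(\mu)\zeta)$. Hence
\[
R(u\mu)-R(\mu)\le\frac{\gamma p\zeta}{1-P(\mu)\zeta}
\le\frac{\gamma p\zeta}{1-p\zeta}=\frac\gamma{1-p\zeta}-\gamma .
\]
Now use $1-p\zeta\ge(1-\zeta)^p=[uh(u)]^{-p}$. The case $u=0$ follows by
continuity.
\end{proof}

\begin{lemma}\label{lem:saddle}
For $\xi>0$ there is a unique minimax threshold $t=\tau_p(\xi)>0$. The unique
symmetric maximizer of $R(\cdot,t)$ over $\cF_p(\xi)$ is $\nu_*=\nu_{\eps,\mu}$,
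for some $\mu=\mu_p(\xi)$ with $P(\mu,t)\le p$ and $\eps=(\xi/\mu)^p$. Moreover
\begin{equation}\label{eq:scalarsaddle}
R(\nu_*,\tau)\ge R(\nu_*,t)=M_p(\xi)\qquad(0\le\tau\le\infty).
\end{equation}
The function $M_p$ is an increasing homeomorphism from $(0,\infty)$ onto $(0,1)$.
\end{lemma}

\begin{proof}
For $\tau>0$ let $\mu$ be the larger of $\xi$ and the root of $P(\cdot,\tau)=p$;
it is continuous in $\tau$. Put $\eps=(\xi/\mu)^p$ and $\nu^\tau=\nu_{\eps,\mu}$.
By \eqref{eq:envelope}, $R(\nu,\tau)\le a+\gamma\eps$ on $\cF_p(\xi)$. Equality
holds for $\nu^\tau$, since either $\eps=1$ or $a=R(0,\tau)$. It holds for no
other symmetric law, since it forces $|X|\in\{0,\mu\}$ and $\E|X|^p=\xi^p$.

The worst-case risk $W(\tau)=R(\nu^\tau,\tau)$ is thus continuous, with
$W(0+)=1$. It is below $1$ for small $\tau>0$: by tightness of $\cF_p(\xi)$, the
average of $R_\tau=2(\tau D-f)$ is uniformly negative near $\tau=0$. Placing mass
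$(\xi/\tau)^p$ at $\tau$ shows that
$W(\tau)\ge\xi^p\tau^{2-p}q(\tau,\tau)\to\infty$ as $\tau\to\infty$. So $W$ attains
its minimum $M_p(\xi)<1$ at some $t>0$. Put $\nu_*=\nu^t$.

We have $R(\nu^\tau,\tau)-R(\nu^\tau,t)\ge W(\tau)-W(t)\ge0$. Dividing by $\tau-t$
and letting $\tau\to t$ from each side gives $R_\tau(\nu_*,t)=0$. The function
\[
\frac{R_\tau(x,\tau)}{\phi(\tau)}
=-2\sum_\pm\int_{\pm x}^\infty y\,e^{-\tau y-y^2/2}\,\de y
\]
increases strictly in $\tau$. Hence $t$ is the unique minimizer of
$R(\nu_*,\cdot)$, and so also of $W$.

For $\theta>1$ and $x,\tau>0$, the bounds $0<P<2$ give
$R(x,\tau)<R(\theta x,\tau)\le\theta^2R(x,\tau)$. Thus
$M_p(\xi)<M_p(\theta\xi)\le\theta^2M_p(\xi)$, so $M_p$ is strictly increasing and
continuous. Since $\bar R\le\min(x^2,1+\tau^2)\le(1+\tau^2)|x|^p$, we have
$M_p(0+)\le\inf_\tau R(0,\tau)=0$. Lastly,
$R(\xi,\tau)\ge\E\min\{(Z-\tau)^2,\xi^2\}\ge\E\min\{Z^2,\xi^2\}$, so
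$M_p(\infty)=1$.
\end{proof}

For the rest of this section, $t,\mu,\eps,a,\gamma$ refer to this saddlepoint.
Write $M=M_p(\xi)$, $D_*=D(\nu_*,t)$ and $\kappa=c(\mu,t)/\mu\in(0,1)$. From
$R_\tau(\nu_*,t)=0$ and \eqref{eq:identities},
\begin{equation}\label{eq:MD}
M=a+\gamma\eps,\qquad
M-D_*=\eps\mu\,c(\mu,t)\,q(\mu,t)=\tfrac12\gamma\eps p\kappa>0 .
\end{equation}

\subsection{Thresholds Other Than the Minimax One}\label{sec:other}

At a fixed penalty, the effective threshold of the LASSO depends on the signal.
We therefore need a bound at every threshold $bt$, $b>0$. The quantity to bound is
\[
H_b(x)=b^{-2}R(x,bt)+(1-b^{-2})D(x,bt).
\]

\begin{lemma}\label{lem:transport}
Let $x'>0$, $c'=c(x',t)$ and $x=x'+(b-1)c'$. Then $H_b(x)\le R(x',t)$.
\end{lemma}

\begin{proof}
There is equality at $b=1$. Let $x$ and $\tau=bt$ vary with $b$. By
\eqref{eq:identities},
\[
\frac{\de}{\de b}H_b(x)=(1-b^{-2})(c'D_x-tf)-2b^{-3}x\,G(b),
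\]
where
\[
G(b)=q\,(c-bc')=\int_{-b(t+c')}^{b(t-c')}y\,\phi(y-x'+c')\,\de y .
\]
Here $c'D_x<tf$. Also
$G'(b)=b\,\phi(\tau+x)[(t-c')^2e^{2\tau x}-(t+c')^2]$ changes sign once, from
negative to positive. As $G(0)=G(1)=0$, $G(b)$ has the sign of $b-1$. Both terms
of the derivative thus have the sign of $1-b$.
\end{proof}

\begin{proposition}\label{prop:H}
Let $0\le\theta<1$ and $\nu\in\cF_p(\theta\xi)$. Then
\[
H_b(\nu)<M\quad\text{if }\theta<b\le1,\qquad\qquad
H_b(\nu)<b^{-2}M+(1-b^{-2})D_*\quad\text{for all }b>0 .
\]
\end{proposition}

\begin{proof}
By continuity, every $x>0$ arises from some $x'=u\mu$ as in Lemma
\ref{lem:transport}. Thus $x=\ell'x'$, where $\ell'=1+\kappa'(b-1)$ and
$\kappa'=c'/x'\in(0,1)$. By \eqref{eq:envelope},
\begin{equation}\label{eq:Hu}
H_b(x)\le a+\gamma[uh(u)]^p .
\end{equation}
If $b\le1$, then $\ell'\ge b$, so $H_b(x)\le a+\gamma|x/(b\mu)|^p$. This extends
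to all real $x$ by evenness and continuity, and averaging gives the first claim.

For the second, put $\Lambda=1+\kappa(b^{-2}-1)/2>0$. It suffices to prove
\begin{equation}\label{eq:elementary}
h(u)\le\Lambda\ell' .
\end{equation}
Indeed, \eqref{eq:Hu} then gives $H_b(x)\le a+\gamma\Lambda^p|x/\mu|^p$, so by
\eqref{eq:MD}
\[
H_b(\nu)<a+\gamma\eps\Lambda^p\le a+\gamma\eps[1+p(\Lambda-1)]
=M+(b^{-2}-1)(M-D_*).
\]

Let $\ell=1+\kappa(b-1)$. Convexity of $b^{-2}$ gives
$\kappa(b^{-2}-1)\ge\ell^{-2}-1$, and likewise with primes. In particular
$\Lambda\ell\ge1/h(\ell)$. Note also that $h(y)=h(1/y)$, and that
$h(y)^2=1-\big(\frac{1-y^2}{1+y^2}\big)^2\le1-(1-y)^2$ for $0<y\le1$. By Lemma
\ref{lem:shape}(a), $\kappa'$ lies between $\kappa$ and $\kappa/u$. There are three
cases.
\begin{itemize}
\item If $(u-1)(b-1)\le0$, then $\ell'\ge\ell$, so $\Lambda\ell'\ge1\ge h(u)$.
\item If $u,b<1$, then $\kappa\ge u\kappa'$, so
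$\Lambda\ell'\ge(1-\frac u2)\ell'+\frac u{2\ell'}\ge\sqrt{u(2-u)}\ge h(u)$.
\item If $u,b>1$, then $\kappa'\ge\kappa/u$. With $U=1-1/u$ and $V=1-1/\ell$,
\[
\ell'\ge1+\frac{\ell-1}u=\ell(1-UV)\ge\ell\sqrt{(1-U^2)(1-V^2)}
\ge\ell\,h(u)h(\ell)\ge\frac{h(u)}\Lambda .
\]
\end{itemize}
This proves \eqref{eq:elementary}.
\end{proof}

\section{The LASSO Risk from a First Moment}\label{sec:lasso}

\subsection{The Fixed Point Equations}

Let $\nu_N$ be the empirical law of the entries of $x_0$, and put $\delta_N=n/N$
and $\sigma_N=\|z\|/\sqrt n$. To a vector $x$ we attach its error $w=x-x_0$, its
residual $r=z-Aw$, and the numbers
\[
\alpha=\frac{\|w\|}{\sqrt n},\qquad\beta=\frac{\|r\|}{\sqrt n},\qquad
\rho=\sqrt{\sigma_N^2+\alpha^2},\qquad\tau=\frac\lambda\beta .
\]

\begin{theorem}\label{thm:risk}
Fix $\lambda,\Delta>0$. Let $A$ have iid $\normal(0,1/n)$ entries, and suppose
$\delta_N\to\delta\in(0,\infty)$ and $\|x_0\|+\|z\|\le N^{O(1)}$. Outside an event
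of probability exponentially small in $N$, the vector $x=\hx_\lambda$ satisfies
either $\alpha\le N^{-3}$ or both
\begin{equation}\label{eq:SE}
\Big|\sqrt{R(\nu_N/\rho,\tau)}-\sqrt{\delta_N}\,\frac\alpha\rho\Big|\le\Delta
\quad\text{and}\quad
\Big|D(\nu_N/\rho,\tau)-\delta_N\Big(1-\frac\beta\rho\Big)\Big|\le\Delta .
\end{equation}
\end{theorem}

With $\Delta=0$ these are the state evolution and calibration equations of
\cite{DMM11,BM12}:
\begin{equation}\label{eq:exactSE}
R(\nu/\rho,\tau)=\delta\Big(1-\frac{\sigma^2}{\rho^2}\Big),\qquad
D(\nu/\rho,\tau)=\delta\Big(1-\frac\lambda{\tau\rho}\Big).
\end{equation}
The LASSO itself supplies an approximate solution, so we shall need no existence
or uniqueness theory for them.

\subsection{Proof of Theorem \ref{thm:risk}}

In this proof $\sigma$ means $\sigma_N$. The sign $\lesssim$ hides a factor
$N^{O(1)}$ that is uniform in all variables of integration. By rotation invariance
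we may take $z=\sigma\sqrt n\,e_1$.

\medskip\noindent{\bf Crude bounds.}
Comparing the costs at $\hx_\lambda$ and $x_0$ gives
\begin{equation}\label{eq:crude}
\tfrac12\|r\|^2+\lambda\|\hx_\lambda\|_1\le\tfrac12\|z\|^2+\lambda\|x_0\|_1,
\end{equation}
so $\alpha,\beta\lesssim1$ always. By chi-square tail bounds, $\|A\|\le N$ and
$\|z+Ax_0\|\ge\|x_0\|/2$ outside an exponentially unlikely event. If
$\hx_\lambda=0$, the second bound says $\beta\ge\alpha/2$. Otherwise some
coordinate of $A^Tr$ equals $\pm\lambda$, and the first gives $\|r\|\ge\lambda/N$.
Hence, for a suitable constant $K$, it is enough to bound the probability of
\[
E=\{\|A\|\le N,\ (\alpha,\beta)\in\cB\text{ at }x=\hx_\lambda\},
\]
where $\cB$ is the open set of pairs in $(N^{-K},N^K)^2$ that violate
\eqref{eq:SE}.

\medskip\noindent{\bf Change of variables.}
For $u\in\reals^N$ put $x=\eta(u;\lambda)$ and $v=u-x$. This parametrizes all pairs
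with $v\in\lambda\partial\|x\|_1$. Let $S$ be the support of $x$ and $k=|S|$. The
map
\[
F(u)=A^Tr-v
\]
is affine on each of finitely many pieces, with $|\det F'|=\det(A_S^TA_S)$.

Add a linear term $\langle\zeta,x\rangle$ to the cost \eqref{eq:lasso}. For
$\|\zeta\|<\lambda/2$, minimizers exist and stay bounded, and each yields a solution
of $F(u)=\zeta$. By uniqueness they tend to $\hx_\lambda$ as $\zeta\to0$. So on
$E$, almost surely, the image under $F$ of $\{u:(\alpha,\beta)\in\cB\}$ contains the
ball $B_d=\{\|\zeta\|\le d\}$ for all small $d$. The volume of an image is at most
the integral of the Jacobian. Fatou's lemma therefore gives
\begin{equation}\label{eq:KR}
\prob(E)\le\liminf_{d\to0}\frac1{|B_d|}\int
\E\Big\{\det(A_S^TA_S);\ \|A\|\le N,\ (\alpha,\beta)\in\cB,\ A^Tr-v\in B_d\Big\}\,\de u .
\end{equation}
Inside the integral, $w\ne0$, $v$ and $S$ are deterministic.

\medskip\noindent{\bf The determinant.}
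It vanishes if $k>n$. Let $2\le k\le n$ and condition on $r$ and $A^Tr$. This fixes
$Aw$ and $r^TA$, and leaves the block of $A$ from $w^\perp$ to $r^\perp$ iid
Gaussian. Choose an orthonormal basis of $\reals^S$ whose first $k-2$ vectors are
orthogonal to $w$ and $A^Tr$. Their images under $A$ are independent
$\normal(0,I/n)$ vectors in $r^\perp$. By Gram--Schmidt, their Gram determinant has
mean $\prod_{j=1}^{k-2}(1-j/n)$. The last two vectors contribute a factor at most
$\|A\|^4$. By Stirling's formula,
\begin{equation}\label{eq:det}
\E\big\{\det(A_S^TA_S);\ \|A\|\le N\ \big|\ r,A^Tr\big\}
\lesssim\frac{n!}{(n-k)!\,n^k}\lesssim J_k\equiv\frac{e^{-n}n^{n-k}}{(n-k)!}.
\end{equation}
This also holds trivially for $k<2$. Set $J_k=0$ for $k>n$.

\medskip\noindent{\bf The density.}
We have $r\sim\normal(z,\alpha^2I)$. Given $r$, the projection of $A^Tr$ on
$w^\perp$ is $\normal(0,\beta^2I)$, while
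\[
\langle w,A^Tr\rangle=\langle z-r,r\rangle
=\sigma\sqrt n\,r_1-r_1^2-\textstyle\sum_{i\ge2}r_i^2 .
\]
The last sum is $\alpha^2\chi^2_{n-1}$, independent of $r_1$. So the density of
$(r_1,A^Tr)$ at a point $(r_1,v)$ is
\[
\psi=\frac{\pi^{(n-1)/2}\,\|w\|\,(n\beta^2-r_1^2)_+^{(n-3)/2}}{\Gamma(\frac{n-1}2)}
\cdot\frac{e^{-\|r-z\|^2/2\alpha^2}}{(2\pi\alpha^2)^{n/2}}
\cdot\frac{e^{-\|v_\perp\|^2/2\beta^2}}{(2\pi\beta^2)^{(N-1)/2}} .
\]
Here $v_\perp$ is the projection of $v$ on $w^\perp$, and $\beta$ and $\|r-z\|$ are
determined by $r_1$ and $n\beta^2=\sigma\sqrt n\,r_1-\langle w,v\rangle$.

In \eqref{eq:KR} the variables $u,r_1,A^Tr$ range over a compact set on which this
density is continuous. We may thus let $d\to0$ under the integral, by the reverse
Fatou lemma:
\begin{equation}\label{eq:KR2}
\prob(E)\lesssim\iint J_k\,\psi\;\ind\{(\alpha,\beta)\in\overline\cB\}\,\de r_1\,\de u .
\end{equation}

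\medskip\noindent{\bf Completing the square.}
Where $\psi>0$, put
\[
g=\frac w\rho+\frac v\beta,\qquad\omega=\frac{r_1}{\beta\sqrt n},\qquad
\chi=\frac{\rho^2(1-\omega^2)}{\alpha^2}.
\]
Then $\langle w,v\rangle=n\beta(\sigma\omega-\beta)$ and
$\|r-z\|^2=n\sigma^2(1-\omega^2)+n(\sigma\omega-\beta)^2$. Using
$\rho^2=\sigma^2+\alpha^2$, we find
\[
\frac{\|r-z\|^2}{\alpha^2}+\frac{\|v_\perp\|^2}{\beta^2}
=\frac{\|v\|^2}{\beta^2}+\frac{n\sigma^2(1-\omega^2)}{\alpha^2}
=\|g\|^2+n\Big[\chi-2+\frac{2\beta}\rho+\Big(\omega-\frac\sigma\rho\Big)^2\Big].
\]
Drop the last square, and substitute $n\beta^2-r_1^2=n\alpha^2(\beta/\rho)^2\chi$
in $\psi$. Since $\chi^{(n-3)/2}e^{-n\chi/2}\le e^{-(n-3)/2}$ and
$(n/2)^{n/2}/\Gamma(\frac{n-1}2)\lesssim e^{n/2}$, we get
\[
\psi\lesssim(\beta/\rho)^n\,e^{n-n\beta/\rho}\,(2\pi\beta^2)^{-N/2}e^{-\|g\|^2/2}.
\]
Multiplying by $J_k$ gives the key bound
\begin{equation}\label{eq:key}
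J_k\,\psi\ \lesssim\
\frac{e^{-\|g\|^2/2}}{(2\pi)^{N/2}\rho^k\beta^{N-k}}\ \cdot\
e^{-n\beta/\rho}\frac{(n\beta/\rho)^{n-k}}{(n-k)!}.
\end{equation}
For fixed $\rho,\beta$, the map $u\mapsto g$ is a bijection of $\reals^N$ with
Jacobian $\rho^{-k}\beta^{k-N}$, and $x=\eta(x_0+\rho g;\tau\rho)$. So the first
factor in \eqref{eq:key} is the density of $u$ when $g\sim\normal(0,I_N)$.

\medskip\noindent{\bf Freezing the parameters.}
Regard the right side of \eqref{eq:key} as a function of free parameters
$(\alpha,\beta)\in[N^{-K},N^K]^2$. Since $\|w\|,\|v\|\lesssim1$, its logarithm has
Lipschitz constant $N^{O(1)}$. For a large constant $L>K$, we therefore lose at most
a factor $2$ by rounding $(\alpha,\beta)$ to an $N^{-L}$-net of $\overline\cB$ with
$N^{O(1)}$ points. The variable $r_1$ ranges over an interval of length $N^{O(1)}$.
Hence \eqref{eq:KR2} yields
\begin{equation}\label{eq:frozen}
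\prob(E)\lesssim\sup_{(\alpha,\beta)\in\overline\cB}
\prob\Big\{\Big|\frac{\|x-x_0\|}{\sqrt n}-\alpha\Big|\le N^{-L},\ \ \|x\|_0+T=n\Big\},
\end{equation}
where now $x=\eta(x_0+\rho g;\tau\rho)$, with $g\sim\normal(0,I_N)$ and
$T\sim\mathrm{Poisson}(n\beta/\rho)$ independent.

On $\overline\cB$, one of the two discrepancies in \eqref{eq:SE} is at least
$\Delta$. Suppose it is the first. The variable $\|x-x_0\|/\rho$ is $1$-Lipschitz in
$g$ and has second moment $NR(\nu_N/\rho,\tau)$. The event in \eqref{eq:frozen} puts
it at distance at least $(\Delta-o(1))\sqrt N$ from its mean, which is exponentially
unlikely.

Suppose it is the second. Then the mean $\bar n=ND(\nu_N/\rho,\tau)+n\beta/\rho$ of
$\|x\|_0+T$ satisfies $|\bar n-n|\ge\Delta N$. This variable is a sum of independent
Bernoulli and Poisson variables, so its generating function at $y>0$ is at most
$e^{\bar n(y-1)}$. Taking $y=\sqrt{n/\bar n}$ gives
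\[
\prob\{\|x\|_0+T=n\}\le y^{-n}e^{\bar n(y-1)}\le e^{-(\sqrt n-\sqrt{\bar n})^2},
\]
again exponentially small. Both bounds are uniform on $\overline\cB$. \qed

\section{Minimax MSE over $\ell_p$ Balls, With or Without Noise}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $0<p\le1$ and $\xi>0$. Let either $\sigma=0$ and $0<\delta<1$, or $\sigma>0$ and
$\delta>0$. The equation
\begin{equation}\label{eq:s}
\delta(1-\sigma^2/s^2)=M_p(\xi/s)
\end{equation}
has a unique solution $s>\sigma$, and
\[
\sup_{\Seq\in\cS_p(\delta,\xi,\sigma)}\ \inf_{\lambda>0}\AMSE(\lambda;\Seq)
=m^*\equiv\delta(s^2-\sigma^2).
\]

\noindent{\bf Least Favorable Law.} This is $\nu^*=\nu_{\eps^*,\mu^*}$, with
$\mu^*=s\,\mu_p(\xi/s)$ and $\eps^*=(\xi/\mu^*)^p$.

\smallskip
\noindent{\bf Minimax Penalty.} With $\tau^*=\tau_p(\xi/s)$, this is
\[
\lambda^*=s\tau^*\big[1-\delta^{-1}D(\nu^*/s,\tau^*)\big]>0 .
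\]

\noindent{\bf Saddlepoint.} Let $\Seq^*$ be any sequence in the suite with
$\nu_N\to\nu^*$ weakly. For every $\Seq$ in the suite and every $\lambda>0$,
\begin{equation}\label{eq:saddle}
\AMSE(\lambda^*;\Seq)\le m^*=\AMSE(\lambda^*;\Seq^*)\le\AMSE(\lambda;\Seq^*).
\end{equation}
Likewise, for a solution of \eqref{eq:exactSE}, the state evolution risk
$\delta(\rho^2-\sigma^2)$ is at most $m^*$ if $\lambda=\lambda^*$ and
$\nu\in\cF_p(\xi)$, and is at least $m^*$ if $\nu=\nu^*$.
\end{theorem}

\subsection{Interpretation}

The number $s$ is the effective noise level in the worst case. Without noise,
\eqref{eq:s} gives $\xi/s=M_p^{-1}(\delta)$, so
\[
m^*=\frac{\delta\xi^2}{M_p^{-1}(\delta)^2},\qquad\tau^*=\tau_p(M_p^{-1}(\delta)).
\]
This is Theorem 4.1 of \cite{DJMM11}. With noise, write $m^*=\sigma^2m$. Then
$s^2=\sigma^2(1+m/\delta)$, and \eqref{eq:s} becomes
\[
\frac m{1+m/\delta}=M_p\Big(\frac{\xi/\sigma}{(1+m/\delta)^{1/2}}\Big).
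\]
This is Theorem 5.1 of that paper.

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:saddle}, the left side of \eqref{eq:s} minus the right side is
continuous and strictly increasing in $s$. It is negative near $\sigma$ and positive
for large $s$. So $s$ exists and is unique.

Dividing $x_0$, $z$ and $\lambda$ by $s$, we may assume $s=1$. In the notation of
Section \ref{sec:scalar}, we then have $\nu^*=\nu_*$, $\tau^*=t$ and
\[
m^*=M,\qquad\delta\sigma^2=\delta-M,\qquad\delta\lambda^*=t(\delta-D_*).
\]
By \eqref{eq:MD}, $D_*<M\le\delta$, so $\lambda^*>0$. A sequence $\Seq^*$ exists:
give each of the values $\pm\mu$ to $\lfloor\eps N/2\rfloor$ entries, and set the
others to zero. It remains to prove the two saddlepoint inequalities. Note that
$N^{-1}\|\hx_\lambda-x_0\|^2=\delta_N(\rho^2-\sigma_N^2)$, so the error level $M$
corresponds to $\rho=1$.

\medskip\noindent{\bf Lower bound.}
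Strict monotonicity of $R$ in $|x|$, together with \eqref{eq:scalarsaddle} and
$R(x,0)=1>M$, gives
\begin{equation}\label{eq:lower}
R(\nu_*/\rho_0,\tau)>M\qquad(0<\rho_0<1,\ 0\le\tau\le\infty).
\end{equation}
Thus \eqref{eq:exactSE} has no solution with $\nu=\nu_*$ and $\rho<1$.

Along $\Seq^*$ we have $\prob\{\alpha\le N^{-3}\}\to0$. To see this, fix $j$ with
$|x_{0,j}|\ge\mu/2$. If $\alpha\le N^{-3}$, then $\hx_{\lambda,j}\ne0$, so
$|(A^Tr)_j|=\lambda$. If also $\|A\|\le N$, then
$\|A^Tr-A^Tz\|\le\sqrt n/N\to0$. The centered Gaussian $(A^Tz)_j$ then lies within
$o(1)$ of $\pm\lambda$. This has probability $o(1)$, whatever its variance.

Suppose $\AMSE(\lambda;\Seq^*)<M$. By Markov's inequality there is $\rho_0<1$ such
that $\prob\{\rho\le\rho_0\}$ stays bounded away from zero. Theorem \ref{thm:risk}
then provides, along a subsequence, realized values $\rho_N\le\rho_0$ and $\tau_N$
that satisfy \eqref{eq:SE} with $\Delta\to0$. For these,
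\[
R(\nu_N/\rho_0,\tau_N)\le R(\nu_N/\rho_N,\tau_N)
=\delta_N(1-\sigma_N^2/\rho_N^2)+o(1)\le M+o(1).
\]
Take a limit point $\tau\in[0,\infty]$ of $\tau_N$. As $R$ is continuous and
nonnegative, Fatou's lemma gives $R(\nu_*/\rho_0,\tau)\le M$. This contradicts
\eqref{eq:lower}.

\medskip\noindent{\bf Upper bound.}
We first show that there are no $\theta\in[0,1)$, $\nu\in\cF_p(\theta\xi)$ and $b>0$
with
\begin{equation}\label{eq:limit}
\delta-R(\nu,bt)=\theta^2(\delta-M),\qquad
\delta-D(\nu,bt)=\frac\theta b(\delta-D_*).
\end{equation}
These equations would give
\[
H_b(\nu)=\delta-\frac{\theta^2}{b^2}(\delta-M)+(b^{-2}-1)\frac\theta b(\delta-D_*).
\]
If $\theta<b\le1$, this is at least $M$. Otherwise $(b^{-2}-1)(\theta/b-1)\ge0$, so
it is at least
\[
\delta-b^{-2}(\delta-M)+(b^{-2}-1)(\delta-D_*)=b^{-2}M+(1-b^{-2})D_* .
\]
Both conclusions contradict Proposition \ref{prop:H}. Taking $\theta=1/\rho$, we see
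that \eqref{eq:exactSE} has no solution with $\lambda=\lambda^*$, $\nu\in\cF_p(\xi)$
and $\rho>1$.

Now suppose $\AMSE(\lambda^*;\Seq)>M$. Since $\alpha\le N^{O(1)}$ always, there is
$\rho_0>1$ with $\prob\{\rho\ge\rho_0\}\ge N^{-O(1)}$ for infinitely many $N$.
Theorem \ref{thm:risk} again provides realized values $\rho_N\ge\rho_0$ and $\tau_N$
that satisfy \eqref{eq:SE} with $\Delta\to0$. The laws $\nu_N/\rho_N$ are tight, so
along a subsequence
\[
1/\rho_N\to\theta\in[0,1),\qquad\nu_N/\rho_N\to\nu\in\cF_p(\theta\xi),\qquad
\tau_N/t\to b\in[0,\infty].
\]
If $0<b<\infty$, then \eqref{eq:SE} converges to \eqref{eq:limit}, because $R$ and
$D$ are bounded and continuous for bounded thresholds. This was just excluded.

If $b=\infty$, then $D(\nu_N/\rho_N,\tau_N)\to0$ by tightness, whereas \eqref{eq:SE}
makes it tend to $\delta$.

If $b=0$, then $R$ and $D$ tend to $1$. The second relation in \eqref{eq:SE} keeps
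$\lambda^*/(\tau_N\rho_N)$ bounded, so $\theta=0$, and then the first forces
$\delta=1$. In that case we use condition (iv) of Definition \ref{def:suite}. It
gives $\|x_0\|_1=O(N)$, hence $\beta=O(1)$ by \eqref{eq:crude}. So
$\tau_N=\lambda^*/\beta$ cannot tend to zero. \qed

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with Earlier Proofs}

The proof in \cite{DJMM11} starts from the LASSO risk theorem of Bayati and
Montanari \cite{BM12}. That theorem requires state evolution for approximate message
passing \cite{BM11}, followed by a proof that the iteration converges to the LASSO.

The shortest alternative we know is the Gaussian comparison method of Stojnic
\cite{Sto13} and of Thrampoulidis, Oymak, Abbasi and Hassibi \cite{TOH15,TAH18}.
Miolane and Montanari \cite{MM21} made it uniform over $\ell_p$ balls. It applies
Gordon's min--max inequality to the primal and the dual problem, shows that a scalar
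max--min problem has a unique solution, and uses a growth estimate to pass from the
optimal cost to the optimizer. The single computation \eqref{eq:key} replaces these
three steps, because it concerns the optimizer directly. It is the same computation
for $z=0$ and $z\ne0$.

Either earlier method would replace only Section \ref{sec:lasso}; a scalar argument is
needed in any case. The one written in \cite{DJMM11} evaluates $\sup_\nu\inf_\tau$ of
the state evolution risk, which lets the penalty depend on $\nu$. The inequality at
the fixed penalty $\lambda^*$ is stated there without proof. It matters even for the
formula \eqref{eq:preview}, since one sequence in the suite can have many limiting
laws and a single $\lambda$ must serve them all. Section \ref{sec:other} supplies
this step, which we have not found in the literature.

\subsection{Sources of the Ideas}

Inequality \eqref{eq:KR} is the easy half of the Kac--Rice formula. That formula was
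applied to empirical risk landscapes by Maillard, Ben Arous and Biroli \cite{MBB20}.
Asgari, Montanari and Saeed \cite{AMS25} showed that it gives sharp asymptotics for
convex estimators, and their work is the closest to ours in method. It treats smooth
problems and evaluates the determinant by random matrix theory. The use of the LASSO
and its subgradient as coordinates, with a change of variables in the optimality
conditions, is Zhou's estimator augmentation \cite{Zho14}, developed for a fixed
design and random noise. What we add is the factorization \eqref{eq:key} for a
Gaussian design. The vector $x_0+\rho g$ in it plays the role of the debiased LASSO
in \cite{MM21}.

Lemma \ref{lem:saddle} is essentially classical, and is proved here for completeness.
Three-point least-favorable laws and the minimax theory of soft thresholding are due
to Donoho and Johnstone \cite{DJ94,DJ98}. For the single sign change of $R_\tau$, see
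\cite{DJ98,MMB13}. The scaling argument behind \eqref{eq:s} and \eqref{eq:lower} is
that of \cite{DJMM11}.

\subsection{The Role of Uniform Integrability}

The authors of \cite{DJMM11} expected condition (iv) to be removable, and the risk
estimates of \cite{MM21} do without it. Our proof used it only when $\delta=1$.
Applying the upper bound to a nearly worst $x_0$ for each $N$ therefore gives the
following.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, let $\delta\ne1$, and let $A,z$ satisfy
conditions (i) and (ii) of Definition \ref{def:suite}. Then
\[
\lim_{N\to\infty}\ \sup_{\|x_0\|_p^p\le N\xi^p}\
\frac1N\,\E\|\hx_{\lambda^*}-x_0\|^2=m^* .
\]
\end{corollary}

\end{document}
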